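\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Co}{\mathit{Co}_3}
\newcommand{\f}[1][2]{\mathbb{F}_{#1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[The integral cohomology of Conway(3) at two]{The Integral Cohomology of the Third Conway Group at the Prime Two}
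\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $2$-primary integral cohomology of the third Conway group
$\Co$ in every degree. It has exponent $16$, and is detected on the
elementary abelian $2$-subgroups together with subgroups $C_4^3$,
$Q_8 \times Q_8$ and $Q_{16}$. The method also proves, without machine
computation, that the mod-$2$ cohomology ring is Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The mod-$2$ cohomology rings of several sporadic simple groups are known.
For the third Conway group $\Co$ the story begins with
Benson~\cite{Benson:Co3}, who mapped its classifying space to that of the
Dwyer--Wilkerson loop space $\DI(4)$. The cohomology of $B\DI(4)$ is the
Dickson algebra $\cD = \f{}[d_8,d_{12},d_{14},d_{15}]$, and Benson asked
whether $H^*(\Co,\f)$ is a free $\cD$-module~\cite{Benson:Solomon}.

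King, Green and Ellis~\cite{KGE} answered this by computer. They found a
presentation of $H^*(\Co,\f)$, and showed that this ring is
Cohen--Macaulay and detected on elementary abelian subgroups. Its
Poincar\'e series is
\begin{equation}
\label{eq:P}
P(t) = \frac{g(t) + t^{45}g(1/t)}{(1-t^8)(1-t^{12})(1-t^{14})(1-t^{15})} \, ,
\end{equation}
where $g(t)$ has the coefficients $1$, $0$, $0$, $1$, $1$, $1$, $2$, $3$,
$3$, $4$, $4$, $6$, $7$, $8$, $9$, $10$, $10$, $11$, $13$, $12$, $14$,
$15$, $13$ in degrees $0,\ldots,22$.
\bigskip

\noindent
In this paper we pass to integral coefficients. The series $P(t)$ counts
the cyclic summands of the $2$-primary integral cohomology, but says nothing
about their orders. We are only aware of results in low degrees, for which
see~\cite{JFT}. Write $\zz_2$ for the $2$-adic integers, so that
$H^n(\Co,\zz_2)$ is the $2$-primary part of $H^n(\Co,\zz)$ for $n>0$.

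\begin{theorem}
\label{thm:main}
The ring $H^*(\Co,\zz_2)$ has the following properties:
\begin{enumerate}
\item
\label{enum:main1}
There are classes $p_8$, $p_{12}$, $p_{28}$, $z_{19}$, $z_{35}$, $z_{39}$,
$z_{46}$, indexed by degree, such that the part in positive degrees is the
direct sum of an elementary abelian $2$-group and the cyclic groups
generated by the following monomials, for $a,b,c \geq 0$:
\[
\begin{array}{ll}
p_8^{a+1} & \text{of order $16$,} \\
p_8^a p_{12}^b w \quad (w = p_{12}, z_{19}) & \text{of order $8$,} \\
p_8^a p_{12}^b p_{28}^c w \quad (w = p_{28}, z_{35}, z_{39}, z_{46})
& \text{of order $4$.}
\end{array}
\]
In particular the exponent is $16$.
\item
\label{enum:main2}
The number of summands $\zz/2^r$ in degree $n$ is the coefficient of $t^n$
in $a_r(t)$, where
\begin{gather*}
a_4 = \frac{t^8}{1-t^8} \, , \qquad
a_3 = \frac{t^{12}(1+t^7)}{(1-t^8)(1-t^{12})} \, , \\
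a_2 = \frac{t^{28}(1+t^7)(1+t^{11})}{(1-t^8)(1-t^{12})(1-t^{28})} \, , \qquad
a_1 = \frac{t(P(t)-1)}{1+t} - a_2 - a_3 - a_4 \, .
\end{gather*}
\item
\label{enum:main3}
It is detected on the maximal elementary abelian $2$-subgroups together with
three subgroups, isomorphic to $C_4^3$, $Q_8 \times Q_8$ and $Q_{16}$.
\end{enumerate}
\end{theorem}

\noindent
Appendix~\ref{app:table} lists the groups out to degree $28$.
For instance $H^8(\Co,\zz_2) \cong \zz/16 \oplus \zz/2$.

The proof compares $\Co$ with the Benson--Solomon space $B\Sol(3)$, which
lies between $B\Co$ and $B\DI(4)$. This space was proposed by
Benson~\cite{Benson:Solomon}, its fusion system was constructed by Levi and
Oliver~\cite{LO}, and Aschbacher and Chermak~\cite{AC} embedded the $2$-local
structure of $\Co$ in it. We show that it carries all of the higher torsion.

\begin{theorem}
\label{thm:split}
For $k = \f$ or $\zz_2$ there is a splitting
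\[
H^*(\Co,k) \cong H^*(B\Sol(3),k) \oplus I_k
\]
of $H^*(B\Sol(3),k)$-modules. The module $I_{\zz_2}$ is annihilated by~$2$.
For $k = \f$ both summands are free $\cD$-modules.
\end{theorem}

\begin{remark}
The last sentence gives a second answer to Benson's question, independent
of~\cite{KGE}. The only machine result that we use is the series
\eqref{eq:P}, and it enters only through~$a_1$.
\end{remark}

\begin{remark}
Parts \eqref{enum:main1} and \eqref{enum:main3} give generators for the
integral ring and embed it in a product of known rings. We do not list a
set of defining relations. Nor do we treat the prime three, where the
cohomology of $\Co$ appears to be unknown.
\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec:stable} contains a splitting lemma for stable elements.
In Section~\ref{sec:groups} we verify its hypotheses for $\Co$.
Section~\ref{sec:Sol} treats the Bockstein spectral sequence of $B\Sol(3)$.
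In Section~\ref{sec:complement} we study $I_k$ and prove both theorems.
Coefficients are in $\f$ unless indicated.

\section{Stable elements}
\label{sec:stable}
\noindent
Let $k$ be $\f$ or $\zz_2$, and let $\cF$ be a saturated fusion system over
a finite $2$-group~$S$; see \cite{AKO} for the terminology. Write
$H^*(\cF,k)$ for the ring of stable elements: those $x \in H^*(S,k)$ with
$\phi^* x = x\vert_P$ for every morphism $\phi \colon P \to S$ in~$\cF$.
If $\cF = \cF_S(G)$ for a finite group $G$, then this is $H^*(G,k)$.

By \cite[Prop.~5.5]{BLO} there are morphisms $\phi_i \colon P_i \to S$ in
$\cF$ such that $m = \sum_i \abs{S:P_i}$ is odd and
\[
e_{\cF} = \frac1m \sum_i \tr_{P_i}^S \phi_i^*
\]
is an $H^*(\cF,k)$-linear projection of $H^*(S,k)$ onto $H^*(\cF,k)$.
The classifying space of $\cF$ has cohomology $H^*(\cF,k)$. For $k = \f$
this is \cite[Thm~5.8]{BLO}. The case $k = \zz_2$ follows from the Bockstein
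exact sequence, which commutes with~$e_\cF$.

\begin{lemma}
\label{lemma:split}
Let $\cF_0 \subseteq \cF$ be saturated fusion systems over~$S$, and let
$B_0 \leq B$ be finite groups with Sylow subgroup~$S$. Suppose that
$\cF_S(B_0) \subseteq \cF_0$, and that $\cF$ is generated by $\cF_0$
and $\cF_S(B)$. Then there is a splitting
$H^*(\cF_0,k) \cong H^*(\cF,k) \oplus I$ of $H^*(\cF,k)$-modules, in which
$I$ is a direct summand of $H^*(B_0,k)/H^*(B,k)$.
\end{lemma}

\begin{proof}
The projection $e_\cF$ gives the splitting, with
$I = H^*(\cF_0,k)/H^*(\cF,k)$. Each $\phi_i$ is a composite of isomorphisms
$\alpha_j \colon R_{j-1} \to R_j$ between subgroups of~$S$, where $R_0 = P_i$
and every $\alpha_j$ lies in $\cF_0$ or in $\cF_S(B)$. So
\[
\phi_i^* x - x\vert_{P_i} = \sum_j (\alpha_{j-1} \cdots \alpha_1)^*
\bigl( \alpha_j^*(x\vert_{R_j}) - x\vert_{R_{j-1}} \bigr) \, .
\]
Apply $\tr_{P_i}^S$, sum over $i$, and sort the terms by the type
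of~$\alpha_j$. This gives $1 - e_\cF = \theta_0 + \theta_1$, where $\theta_0$
and $\theta_1$ are $H^*(\cF,k)$-linear operators on $H^*(S,k)$ which vanish on
$H^*(\cF_0,k)$ and on $H^*(B,k)$ respectively.

Put $J = H^*(B_0,k)/H^*(B,k)$. Inclusion induces a map $I \to J$, and
$e_{\cF_0}\theta_1$ induces a map $J \to I$. For $x \in H^*(\cF_0,k)$ we have
$\theta_1 x = x - e_\cF x$. So the composite is the identity of~$I$.
\end{proof}

\section{The third Conway group}
\label{sec:groups}

\subsection*{The Sylow 2-subgroup}
Let $V = \f[3]^7$ have orthonormal basis $e_1,\ldots,e_7$. Call a subspace
\emph{square} if it has an orthonormal basis. Let $K = \Spin(V) = \Spin_7(3)$,
with centre $\langle z \rangle$, and use bars for images in $\Omega_7(3)$.
The square $4$-spaces form one $K$-orbit. The stabilizer $B$ of
$W = \langle e_1,\ldots,e_4 \rangle$ has order $2^{10} 3^3$ and odd index.

Write $\Spin(W^\perp) = L_1$ and $\Spin(W) = L_2 \times L_3$, with each
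$L_i \cong \SL_2(3)$. Then $L = L_1L_2L_3$ has index $4$ in~$B$. The involution
$\tau = e_4e_5e_6e_7$ centralizes $L_1$ and interchanges $L_2$ and~$L_3$. So
\begin{equation}
\label{eq:B1}
B_1 = L\langle\tau\rangle \cong
\bigl( \SL_2(3) \times (\SL_2(3) \wr C_2) \bigr) / \langle (-1,-1,-1) \rangle
\end{equation}
has index $2$ in~$B$. The group $B$ induces $S_4$ on $\bar L_1 \cong A_4$.

Set $Q_i = O_2(L_i)$ and $Q = Q_1Q_2Q_3$, of order~$2^8$. Its centre $U$ is the
four-group formed by the centres of the~$L_i$. We have $N_K(U) = B$ and
$C_B(Q) = U$. Fix a Sylow $2$-subgroup $S$ of $B$ containing~$\tau$.

We quote the following facts.
\begin{enumerate}
\renewcommand{\theenumi}{F\arabic{enumi}}
\item
\label{F1}
The Benson--Solomon system $\cF = \cF_{\Sol}(3)$ is a saturated fusion system
over~$S$. Its centralizer $C_\cF(z)$ is $\cF_S(K)$, and it is generated by
$\cF_S(K)$ and $\Aut_\cF(C_S(U))$. The only normal four-subgroup of $S$
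is~$U$. See \cite{LO,AC}.
\item
\label{F2}
One can identify $S$ with a Sylow subgroup of $G = \Co$ in such a way that
$\cF_0 = \cF_S(G)$ is contained in $\cF$; see~\cite{AC}.
\item
\label{F3}
The centralizer $C = C_G(z)$ is $2{\cdot}\Sp_6(2)$. Moreover $G$ has a
four-subgroup whose normalizer has order $2^{10}3^3$ and permutes the three
involutions transitively; see~\cite{ATLAS}. By \eqref{F1} we may take
this four-group to be~$U$.
\end{enumerate}
Note that $\cF_S(C) \subseteq \cF_S(K)$.

\subsection*{A subgroup of index three}
\begin{lemma}
\label{lemma:B0}
There is a subgroup $S \leq B_0 \leq B$ of index $3$ with
$\cF_S(B_0) \subseteq \cF_0$. The action $\pi \colon B \to S_3$ on its cosets
is surjective, and $\pi(L_1) = \pi(B_1) = A_3$.
\end{lemma}

\begin{proof}
The group $N_C(U)$ contains $S$ and has order $2^{10}3^2$. So it is the
preimage of the parabolic subgroup of $\Sp_6(2)$ with Levi factor
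$S_3 \times S_3$. Hence $Q' = O_2(N_C(U))$ is self-centralizing of order $2^8$,
and $\Out_C(Q') \cong S_3 \times S_3$. These automorphisms are induced by~$B$,
which normalizes~$Q$. So the image of $Q$ in $\Out_C(Q')$ is a normal
$2$-subgroup, and therefore trivial. It follows that $Q = Q'$.

Let $B_0$ be the preimage in $B$ of $\Out_C(Q) \leq \Out_B(Q) = B/Q$. Its index
is~$3$. Every morphism in $\cF_S(B_0)$ is a restriction of some
$c_b \colon P \to S$ with $Q \leq P$ and $b \in B_0$. By the extension axiom,
$c_b\vert_Q$ extends to a morphism $P \to S$ in~$\cF_0$. This extension
fixes $z$ and normalizes~$U$, so it is $c_{b'}$ for some $b' \in B$. Then $b$ and
$b'$ differ by an element of $C_B(Q) = U$. Hence $c_b$ lies in~$\cF_0$.

Now $A = L/Q$ is the product of the three groups $L_iQ/Q \cong C_3$. It is the
normal Sylow $3$-subgroup of the kernel $C_B(U)/Q$ of the action of
$\Out_\cF(Q)$ on~$U$. So $\Out_G(Q)$ normalizes both $A$ and
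$A \cap \Out_G(Q) = (L \cap B_0)/Q$, which has order~$9$. It therefore permutes
the three non-isomorphic irreducible $A$-submodules $Q_iU/U$ of $Q/U$. It does
so transitively: for the elements of $Q_iU \setminus U$ square to the
involution of $L_i$, and $N_G(U)$ normalizes $Q = O_2(C_G(U))$. Consequently
it permutes the $L_iQ/Q$ transitively, and none of them lies in $B_0/Q$.

Thus $\pi(L_1) = \pi(L) = A_3$. The involution $\tau$ centralizes $L_1$, so
$\pi(\tau) = 1$. The elements of $B \setminus B_1$ invert $L_1/Q_1$, so $\pi$ is
surjective.
\end{proof}

\subsection*{Generating the fusion}
A \emph{frame} is a set of seven mutually orthogonal non-isotropic lines
in~$V$. Its \emph{type} is the number of lines of norm $-1$, which is even.
Let $N$ be the stabilizer in $K$ of a frame, and $\Delta$ the kernel of its
action on the seven lines. Taking spinor norms, one finds that
$N/\Delta \cong A_7$ for type $0$ and $N/\Delta \cong S_6$ for type~$6$.

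A non-degenerate plane contains a distinguished pair of orthogonal lines. For
a square plane we take its two lines of norm~$1$. For the other kind we take
its two non-isotropic lines.

\begin{lemma}
\label{lemma:essential}
Let $P \leq S$ be essential in $\cF_S(K)$, or let $P = S$. Then one of the
following holds:
\begin{enumerate}
\item
$N_K(P)$ fixes a square $4$-space.
\item
$N_K(P)$ fixes a frame of type~$0$, we have $\Delta \leq P$, and $P/\Delta$ is a
four-group with orbits of lengths $2,2,2,1$ on the frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the first alternative fails. As $P$ is centric and
$O_2(\Out_K(P)) = 1$, the group $P$ contains every $2$-subgroup normalized by
$N_K(P)$. Also $\bar P$ contains every $2$-element of $\bar K$ which centralizes
it, since the preimage of $C_{\bar K}(\bar P)$ induces a normal $2$-subgroup
of $\Aut_K(P)$.

Every $2$-subgroup of a $3$-dimensional orthogonal group over $\f[3]$ fixes a
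square plane, because the stabilizer of such a plane is a Sylow subgroup. So
$\bar S$ fixes a square plane $W_2 \leq W^\perp$. If $\bar P$ fixes a square
subspace of even dimension, then the involution with this $(-1)$-eigenspace
lies in $\bar K$, and hence in $E = \Omega_1(Z(\bar P))$. Applied to $W$ and
$W_2$, this shows that each eigenspace of $E$ lies in $W$ or has dimension at
most~$2$. No eigenspace has dimension~$3$, since it would contain a square
plane fixed by~$\bar P$. None has dimension~$4$, since $N_K(P)$ permutes the
eigenspaces and does not fix~$W$.

Taking the distinguished lines in each $2$-dimensional eigenspace, we obtain
a frame fixed by $N_K(P)$. It does not have type~$4$. If it has type $2$, then
we replace the two lines of norm $-1$ by the distinguished lines in their span.
So we may assume that the type is $0$ or~$6$.

Now $\Delta \leq P$. The inclusion is strict, as $A_7$ and $S_6$ have no strongly
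embedded subgroup. Consider the orbits of $P$ on the seven lines (type~$0$), or
on the six lines of norm $-1$ (type~$6$). The union of the orbits of any given
length is fixed by $N_K(P)$, and so does not consist of four lines. Since $A_7$
contains no transposition, there must be three orbits of length~$2$. For
type~$6$ these span three square planes, whose distinguished lines yield a
fixed frame of type~$0$. So we may assume that the type is~$0$. The only
subgroups of $A_7$ with orbit lengths $2,2,2,1$ are four-groups.
\end{proof}

\begin{proposition}
\label{prop:generate}
The fusion system $\cF$ is generated by $\cF_0$ and $\cF_S(B)$.
\end{proposition}

\begin{proof}
Let $\cF'$ be the system that they generate. We first show that
$\cF_S(K) \subseteq \cF'$. By Alperin's fusion theorem \cite[I.3]{AKO}, it
suffices to find in each conjugacy class from Lemma~\ref{lemma:essential} a
fully normalized $P$ with $\Aut_K(P) \subseteq \cF'$. In the first case of that
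lemma, Sylow's theorem in $B$ provides a fully normalized representative with
$N_K(P) \leq B$.

The subgroups in the second case form at most one conjugacy class, and they
have $N_K(P)/P \cong S_3$. Let $R \leq S$ be the preimage of the unipotent
radical of the parabolic subgroup $2^6{:}L_3(2)$ of $\Sp_6(2)$. Being elementary
abelian of rank $6$ in $\Omega_7(3)$, the group $\bar R$ is the diagonal group of
a frame of type~$0$. So the class has a representative $P$ with $P/R$ a
four-subgroup of $S/R \cong D_8$. This $P$ is normal in~$S$. Both four-subgroups of
$D_8$ have normalizer $S_4$ in $L_3(2)$, whence $\Out_C(P) \cong S_3$. Therefore
$\Aut_K(P) = \Aut_C(P)$ lies in~$\cF_0$.

Finally, $C_S(U)$ has centre $U$ and is a Sylow subgroup of $C_G(U)$. By the
Frattini argument, $\Aut_G(C_S(U))$ is transitive on the involutions of~$U$. So
every element of $\Aut_\cF(C_S(U))$ is the product of one in $\cF_0$ and one
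which fixes~$z$. The result follows by~\eqref{F1}.
\end{proof}

\section{The Benson--Solomon space}
\label{sec:Sol}
\noindent
Put $X = B\DI(4)$ and $Y = B\Sol(3)$. We need two more facts.
\begin{enumerate}
\renewcommand{\theenumi}{F\arabic{enumi}}
\setcounter{enumi}{3}
\item
\label{F4}
We have $H^*(X) = \cD$, with $\Sq^1 d_{14} = d_{15}$. There is a map
$B\Spin(7) \to X$ which is finite in cohomology; see~\cite{DW}.
\item
\label{F5}
The classifying space $Y$ of $\cF$ is the homotopy fixed point space of the
unstable Adams operation $\psi = \psi^3$ on~$X$. This operation acts as $3^n$ on
$H^{2n}(X,\zz_2) \otimes \mathbb{Q}$, and commutes up to homotopy with the map
from $B\Spin(7)$. See \cite{Benson:Solomon}, \cite[\S4]{LO}
and~\cite{Notbohm}.
\end{enumerate}
Grbi\'c~\cite{Grbic} has computed $H^*(Y)$ with its Steenrod operations and
studied its higher Bocksteins; see also Kishimoto and Kono~\cite{KK}. We need
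explicit classes and their restrictions, so we derive what we use.

We write $(E_r,\beta_r)$ for the mod-$2$ Bockstein spectral sequence, indexed so
that $\beta_1 = \Sq^1$. An integral class $v$ is zero in $E_r$ if and only if
$v = 2v' + v''$ with $2^{r-1}v'' = 0$. The image of $\beta_r$ consists of the
classes of those $v$ with $2^r v = 0$.

\subsection*{The twisted suspension}
The following construction is the one used in~\cite{KK}. Let
$\tilde X \to S^1$ be the mapping torus of $\psi$, and
$\partial \colon H^n(X) \to H^{n+1}(\tilde X)$ the map in its Wang sequence.
Then $Y$ is the space of sections, and there is a fibration
$\Omega X \to Y \to X$. We use the same name for a class on $X$ and its
pullback to~$Y$.

Pulling back along the evaluation map $S^1 \times Y \to \tilde X$ and integrating
over $S^1$ defines $\delta \colon H^n(\tilde X) \to H^{n-1}(Y)$, for any
coefficients. It commutes with Bocksteins up to sign, and
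$\delta\partial c = \pm c$. Modulo $2$ it is a derivation.

The map $\psi$ is an equivalence, and $\cD$ is one-dimensional in the degree of
each generator. So $\psi$ acts trivially on $\cD$, and each $d_i$ lifts to a class
$\tilde d_i$ on~$\tilde X$. The class $\delta\tilde d_i$ restricts on the fibre to
the suspension $v_{i-1}$ of~$d_i$. By Borel's theorem the square-free products
of $v_7,v_{11},v_{13},v_{14}$ form a basis of $H^*(\Omega X)$. The Leray--Hirsch
theorem now gives:

\begin{lemma}
\label{lemma:LH}
$H^*(Y)$ is a free $\cD$-module on the square-free products of the four
classes $\delta\tilde d_i$. \qed
\end{lemma}

\noindent
The ring $E_2(X) = \f{}[d_8,d_{12},d_{14}^2]$ lies in even degrees. So the torsion
in $H^*(X,\zz_2)$ has exponent $2$, and injects into the ideal $(d_{15})$. Hence
$d_8$, $d_{12}$ and $d_{14}^2$ are reductions of integral classes $p_8$, $p_{12}$
and $p_{28}$. There is no torsion in these three degrees, so
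$\psi^* p_{2n} = 3^n p_{2n}$.

\begin{lemma}
\label{lemma:y}
There are classes $y_7 \in H^7(Y,\zz/16)$, $y_{11} \in H^{11}(Y,\zz/8)$ and
$y_{27} \in H^{27}(Y,\zz/4)$ whose integral Bocksteins are $p_8$, $p_{12}$ and
$p_{28}$. Their mod-$2$ reductions $x_7,x_{11},x_{27}$ satisfy
$x_7 = \delta\tilde d_8$ and $x_{11} = \delta\tilde d_{12}$.
\end{lemma}

\begin{proof}
Let $p$ be one of the three classes, and write $(\psi^*-1)p = 2^m u p$ with $u$
odd. Since $3^4-1 = 16 \cdot 5$, $3^6-1 = 8 \cdot 91$ and
$3^{14}-1 = 8 \cdot 597871$, we have $m = 4,3,3$ respectively. Choose a cocycle
$c$ for $p$ and a cochain $h$ with $(\psi^*-1)c = 2^m u c + dh$. In the mapping
cone which computes the cohomology of $\tilde X$, the pair $(c,h)$ is a cocycle
modulo~$2^m$. Its class $\tilde p$ has integral Bockstein $\pm u\,\partial p$. So
an odd multiple $y$ of $\delta\tilde p$ has integral Bockstein~$p$.

This defines $y_7$ and $y_{11}$. Their reductions are as stated, because
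$\cD$ vanishes in degrees $7$ and $11$, making $\tilde d_8$ and $\tilde d_{12}$
unique.

For $p = p_{28}$ the class $\tilde p$ reduces to $\tilde d_{14}^2 + \partial w$,
where $w \in H^{27}(X)$ is $0$ or $d_{12}d_{15}$. As $\delta$ kills squares, $y$
reduces to~$w$. But $d_{12}d_{15} = \Sq^1(d_{12}d_{14})$ is the reduction of an
integral class. So we may alter $y$, without changing its Bockstein, to make it
vanish modulo~$2$. It is then the image of a class $y_{27}$ under
$\zz/4 \to \zz/8$, and $y_{27}$ has the same integral Bockstein.
\end{proof}

\subsection*{Three subgroups}
\begin{lemma}
\label{lemma:restrict}
The group $S$ has subgroups $T_2 \cong C_4^3$, $T_3 \cong Q_8 \times Q_8$ and
$T_4 \cong Q_{16}$ such that the following classes restrict to linearly
independent elements of $E_r(T_r)$:
\[
d_8^a d_{12}^b d_{14}^{2c} x_7^i x_{11}^j \quad (r=2), \qquad
d_8^a d_{12}^b x_7^i \quad (r=3), \qquad
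d_8^a \quad (r=4).
\]
Here $a,b,c \geq 0$ and $i,j \in \{0,1\}$.
\end{lemma}

\begin{proof}
For $r = 2$ let $X'$ be the $2$-completed classifying space of a maximal torus of
$\Spin(7)$, and let $\psi'$ be multiplication by $-3$. For $r = 3$ let $X'$ be
that of $\Spin(4) = S^3 \times S^3$, and let $\psi' = \psi^3$. The map $X' \to X$
intertwines $\psi'$ and $\psi$ up to homotopy, by \eqref{F5} and since $-1$ lies in
the Weyl group. So it induces a map $Y' \to Y$ of homotopy fixed points,
compatible with~$\delta$. Here $Y'$ is the $2$-completed classifying space of
$C_4^3$, respectively of $\SL_2(3)^2$; see~\cite[Thm~12.2]{Friedlander}.

Put $n = 5-r$. Then $H^*(X') = \f{}[c_1,\ldots,c_n]$, with generators of degree
$2^{4-n}$. As in Lemma~\ref{lemma:LH},
\[
H^*(Y') = \f{}[c_1,\ldots,c_n] \otimes \Lambda(\xi_1,\ldots,\xi_n) \, ,
\qquad \xi_i = \delta \tilde c_i \, .
\]
This ring equals $E_r(Y')$, as one sees from the integral cohomology of $C_4$ and
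of $\SL_2(3)$.

Restriction to the central elementary abelian subgroup of rank $n$ identifies
$H^*(X')$ with the subring of $2^{4-n}$-th powers. On this subgroup the first $n$
of the $d_i$ become the $2^{4-n}$-th powers of the rank $n$ Dickson invariants.
So on $X'$ they become the Dickson invariants $\kappa_1,\ldots,\kappa_n$ of
$\f{}[c_1,\ldots,c_n]$.

Since $H^*(X')$ lies in even degrees, its classes lift uniquely to the mapping
torus. As $\delta$ is a derivation, $x_7$ and $x_{11}$ therefore restrict to
\[
\sum_i \frac{\partial \kappa_1}{\partial c_i} \, \xi_i
\qquad \text{and} \qquad
\sum_i \frac{\partial \kappa_2}{\partial c_i} \, \xi_i \, .
\]
The Jacobian of the $\kappa_j$ is nonzero, because the field extension is Galois.
This proves linear independence in $E_r(Y')$, and hence in $E_r(T_r)$ for a Sylow
$2$-subgroup $T_r$ of $C_4^3$ or $\SL_2(3)^2$. The map $BT_r \to Y$ is induced by
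a homomorphism $T_r \to S$, by \cite[\S4]{BLO}. This is injective, as
$H^*(T_r)$ is finite over~$\cD$.

For $T_4$ take a Sylow subgroup of $\Spin_4^-(3) \cong \SL_2(9)$, conjugated in $K$
to lie in~$S$. The class $d_8$ is not nilpotent on its centre. So $p_8^a$
restricts to a generator of $H^{8a}(T_4,\zz_2) \cong \zz/16$ for all $a > 0$.
\end{proof}

\subsection*{The Bockstein spectral sequence}
\begin{proposition}
\label{prop:BSS}
$E_2(Y)$ is a free module over $\f{}[d_8,d_{12},d_{14}^2]$ on the square-free
products of $x_7$, $x_{11}$ and $x_{27}$. The later differentials are determined by
\[
\beta_2 x_{27} = d_{14}^2 \, , \qquad \beta_3 x_{11} = d_{12} \, , \qquad
\beta_4 x_7 = d_8 \, .
\]
\end{proposition}

\begin{proof}
The formulas hold by Lemma~\ref{lemma:y}. Filter $H^*(Y)$ by the ideals
$\cD^{\geq s} H^*(Y)$, which $\Sq^1$ preserves. This gives a multiplicative
spectral sequence which converges to $E_2(Y)$. By Lemma~\ref{lemma:LH} it begins
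with $\cD \otimes H^*(\Omega X)$ and the differential $1 \otimes \Sq^1$.

The suspension commutes with Steenrod squares and kills decomposables. So
$\Sq^1 v_{13} = v_{14}$, the other $v_i$ are cycles, and $v_{14}^2 = 0$. Hence the
square-free products of $v_7$, $v_{11}$ and $v_{13}v_{14}$ form a basis for
$E_2(\Omega X)$. As $\cD^1 = 0$, the next differential is $\Sq^1 \otimes 1$. It
leaves us with
\[
\f{}[d_8,d_{12},d_{14}^2] \otimes E_2(\Omega X) \, .
\]
The polynomial generators survive, and so do $v_7$ and $v_{11}$, which are
represented by $x_7$ and~$x_{11}$.

In degree $27$ this page has the basis $d_8d_{12}v_7$, $d_8^2v_{11}$,
$v_{13}v_{14}$. If $x_{27}$ did not represent $v_{13}v_{14}$, then in $E_2(Y)$ it
would be a linear combination of $d_8d_{12}x_7$ and $d_8^2x_{11}$. Both are killed
by~$\beta_2$. But $\beta_2 x_{27} = d_{14}^2$ is nonzero in $E_2(Y)$, by
Lemma~\ref{lemma:restrict}. So $v_{13}v_{14}$ survives too, and there are no more
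differentials. This proves the first claim.

The $\beta_r$ are derivations. So $E_3(Y)$ is free over $\f{}[d_8,d_{12}]$ on the
square-free products of $x_7$ and $x_{11}$, then $E_4(Y)$ is free over $\f{}[d_8]$
on $1$ and $x_7$, and $E_5(Y) = \f$.
\end{proof}

\section{The complementary summand}
\label{sec:complement}
\noindent
With $B_0$ as in Lemma~\ref{lemma:B0}, write $\zz_2[B/B_0] = \zz_2 \oplus M$, where
$M$ has rank two. By Shapiro's lemma,
$H^*(B_0,k)/H^*(B,k) \cong H^*(B,M \otimes k)$. The module $M$ is projective over
$\zz_2 S_3$, and $B_1 = \pi^{-1}(A_3)$. So $M$ is a direct summand of the module
induced from its restriction to~$B_1$. By Lemma~\ref{lemma:split} and
Proposition~\ref{prop:generate}, we obtain the splitting in
Theorem~\ref{thm:split}, and
\begin{equation}
\label{eq:summand}
\text{$I_k$ is a direct summand of $H^*(B_1,M \otimes k)$}
\end{equation}
as an $H^*(Y,k)$-module.

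\subsection*{The exponent}
\begin{lemma}
\label{lemma:exp2}
$H^*(B_1,M)$ is annihilated by~$2$.
\end{lemma}

\begin{proof}
Regard $L_1$ as the binary tetrahedral subgroup of~$S^3$. Replacing the first
factor $\SL_2(3)$ in \eqref{eq:B1} by $S^3$ embeds $B_1$ in a compact Lie
group~$\Gamma$. The map $BB_1 \to B\Gamma$ has fibre $S^3/L_1$, and
\[
H^j(S^3/L_1,M) = \bigl( H^j(S^3/Q_1,\zz_2) \otimes M \bigr)^{L_1/Q_1} \, .
\]
The groups $H^j(S^3/Q_1,\zz_2)$ are $\zz_2$, $0$, $(\zz/2)^2$, $\zz_2$ for
$j = 0,1,2,3$, with trivial action for $j = 0,3$. As $\pi(L_1) = A_3$, the
group $L_1/Q_1$ has no fixed points on~$M$. So the Serre spectral sequence with
coefficients in $M$ is concentrated in the row $j = 2$, which is annihilated
by~$2$.
\end{proof}

\subsection*{The depth}
\begin{lemma}
\label{lemma:depth}
The mod-$2$ cohomology of the Sylow subgroup $S_1 = Q\langle\tau\rangle$ of $B_1$
has depth~$4$.
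\end{lemma}

\begin{proof}
Replacing all three factors in \eqref{eq:B1} by $S^3$ gives the stabilizer
$\hat N$ of a $4$-plane in the compact group $\Spin(7)$. Its identity component is
$\hat L = (S^3)^3/\langle(-1,-1,-1)\rangle$. We first show that $H^*(B\hat N)$ and
$H^*(B\hat L)$ have depth~$4$.

The fibre of $B\hat N \to B\Spin(7)$ is a real Grassmannian. Its cohomology is
generated by Stiefel--Whitney classes of a bundle which extends to~$B\hat N$. So
$H^*(B\hat N)$ is finite and free over $H^*(B\Spin(7))$, which is polynomial on
four generators~\cite{Quillen}.

Projection to the first factor gives a fibration
$BS^3 \times BS^3 \to B\hat L \to B\SO(3)$. The classes $w_4$ of the representations
$x \mapsto g_1xg_2^{-1}$ and $x \mapsto g_1xg_3^{-1}$ on the quaternions restrict to
polynomial generators on the fibre. So $H^*(B\hat L)$ is polynomial on four
generators.

Now $BS_1 \to B\hat N$ has fibre $\Phi^3$, where $\Phi = S^3/Q_8 = \SO(3)/C_2^2$ is
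the manifold of flags in~$\mathbb{R}^3$. Choose homogeneous
$u_1,\ldots,u_6 \in H^*(C_2^2)$ which restrict to a basis of $H^*(\Phi)$. The
group $\pi_1(B\hat N) = C_2$ acts on $H^*(\Phi^3)$ by interchanging the last two
factors. Pulling back from $S_1/U = C_2^2 \times (C_2^2 \wr C_2)$, we get classes
$u_i \times \mathcal{N}(u_j)$ on $S_1$, where $\mathcal{N}$ is the Evens norm, and
classes $u_i \times u_j \times u_l$ on~$Q$. Consider the $H^*(B\hat N)$-linear map
\[
\bigoplus_{i,j} H^*(B\hat N) \; \oplus \bigoplus_{i,\,j<l} H^*(B\hat L)
\longrightarrow H^*(S_1)
\]
given on the summands by $a \mapsto a \cdot (u_i \times \mathcal{N}(u_j))$ and
$b \mapsto \tr_Q^{S_1}(b \cdot (u_i \times u_j \times u_l))$.

It is induced by a map of complexes of sheaves on $B\hat N$. The source is a sum
of shifts of $\f$ and of the direct image of $\f$ from the double cover
$B\hat L$. The target is the derived direct image of $\f$ from~$BS_1$. On stalks
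it sends the obvious basis to the classes $u_i \otimes u_j \otimes u_j$,
$u_i \otimes u_j \otimes u_l$ and $u_i \otimes u_l \otimes u_j$, which form a basis
of $H^*(\Phi^3)$. So the map is an isomorphism. All these rings are finite over
$H^*(B\hat N)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We have the splitting, and $2I_{\zz_2} = 0$ by \eqref{eq:summand} and
Lemma~\ref{lemma:exp2}. The group $S_1$ has odd index in $B_1$ and acts trivially
on~$M$. So $I_{\f}$ is a direct summand of $H^*(S_1) \oplus H^*(S_1)$. Now
$H^*(S_1)$ is finite over $H^*(Y)$, and hence over~$\cD$. By
Lemma~\ref{lemma:depth} it is a free $\cD$-module, and so $I_{\f}$ is free.
Finally, $H^*(Y)$ is free by Lemma~\ref{lemma:LH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:split} the map $E_r(Y) \to E_r(G)$ is an isomorphism for all
$r \geq 2$. So Proposition~\ref{prop:BSS} holds for~$G$.

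Let $z_{19}$ be the integral Bockstein of $y_7y_{11}$, the product being taken
modulo~$8$. Let $z_{35}$, $z_{39}$ and $z_{46}$ be those of $y_7y_{27}$,
$y_{11}y_{27}$ and $y_7y_{11}y_{27}$, taken modulo~$4$. Then $z_{19}$ represents
$d_{12}x_7$ in $E_3$. The other three represent $d_{14}^2x_7$, $d_{14}^2x_{11}$ and
$d_{14}^2x_7x_{11}$ in~$E_2$.

So for $r = 2,3,4$ the monomials listed in \eqref{enum:main1} with order $2^r$ are
killed by $2^r$, and represent a basis for the image of~$\beta_r$. Together with
elements of order $2$ which represent a basis for the image of $\beta_1$, they
therefore form a basis of the finite abelian group $H^n(G,\zz_2)$ in each degree
$n>0$. This proves~\eqref{enum:main1}, and gives $a_2$, $a_3$ and~$a_4$. By the
universal coefficient theorem $\sum_r a_r = t(P(t)-1)/(1+t)$,
whence~\eqref{enum:main2}.

For \eqref{enum:main3}, note first that $H^*(G)$ has depth $4$ by
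Theorem~\ref{thm:split}. By Carlson's theorem~\cite{Carlson} it is detected on the
centralizers of the elementary abelian subgroups $E$ of rank~$4$. Such subgroups
are self-centralizing in $K$ by \cite[App.~A]{LO}, and hence in~$S$. So $E$ is a
Sylow subgroup of $C_G(E)$, and $H^*(G)$ is detected on the groups~$E$.

Suppose that some nonzero integral class restricts to zero on every $E$ and on
$T_2$, $T_3$ and~$T_4$. It has positive degree, so there is such a class $u$ of
order~$2$. As $u$ vanishes modulo $2$, we have $u = 2^{r-1}v$ with $r \geq 2$.
Choose $r$ maximal. Then the class of $v$ in $E_r(G)$ is nonzero and lies in the
image of~$\beta_r$. In particular $r \leq 4$. This image lies in the span of the
classes listed for $r$ in Lemma~\ref{lemma:restrict}. So the restriction of $v$ is
nonzero in $E_r(T_r)$. Therefore $u = 2^{r-1}v$ is nonzero on $T_r$, a
contradiction.
\end{proof}

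\begin{remark}
None of $T_2$, $T_3$, $T_4$ can be dropped from \eqref{enum:main3}. By
\eqref{enum:main2}, the ideal $2^{r-1}H^*(G,\zz_2)$ has a rate of growth which
requires a detecting subgroup of $2$-rank at least $5-r$ whose integral cohomology
in positive degrees is not killed by~$2^{r-1}$. Among our subgroups only $T_r$
qualifies.
\end{remark}

\appendix
\section{Low Degrees}
\label{app:table}
\noindent
The table gives the number of summands of each order in $H^n(\Co,\zz_2)$, as
obtained from Theorem~\ref{thm:main}. The groups vanish for $n = 1,2,3$.
\[
\begin{array}{c|ccccccccccccc}
n & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16 \\
\hline
\zz/2 & 1 & 0 & 1 & 1 & 1 & 2 & 2 & 2 & 4 & 4 & 5 & 7 & 7 \\
\zz/8 & & & & & & & & & 1 & & & & \\
\zz/16 & & & & & 1 & & & & & & & & 1 \\
\hline
\end{array}
\]
\[
\begin{array}{c|cccccccccccc}
n & 17 & 18 & 19 & 20 & 21 & 22 & 23 & 24 & 25 & 26 & 27 & 28 \\
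\hline
\zz/2 & 7 & 10 & 10 & 12 & 16 & 17 & 18 & 21 & 23 & 26 & 29 & 32 \\
\zz/4 & & & & & & & & & & & & 1 \\
\zz/8 & & & 1 & 1 & & & & 1 & & & 1 & 1 \\
\zz/16 & & & & & & & & 1 & & & & \\
\hline
\end{array}
\]

\end{document}
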